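\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\calH}{\mathcal H}
\newcommand{\calO}{\mathcal O}
\newcommand{\bfA}{\mathbf A}
\newcommand{\bfP}{\mathbf P}
\newcommand{\bfR}{\mathbf R}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Br}{Br}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\begin{document}

\title{The different function over an arbitrary ground field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
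Cohen, Temkin and Trushin proved that the different function of a generically \'etale morphism of Berkovich curves over an algebraically closed field is piecewise monomial and satisfies a local Riemann--Hurwitz formula. We prove such a formula over every non-archimedean field, including fields with defect. The germ reduction has to be replaced by a finer curve, which can carry genus at points of types 3 and 4. We also extend the genus formulas and the characterization of skeletons by the different. Piecewise monomiality holds away from a class of ends. At these ends the different is still continuous, and we determine the ground fields over which it is piecewise monomial everywhere.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
In this paper $k$ is a field complete with respect to a non-trivial non-archimedean real valuation, and nothing else is assumed about it. Its residue field is $\wt k$ and its completed algebraic closure is $\ov k$. A \emph{curve} means a smooth separated $k$-analytic curve in the sense of Berkovich.

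A generically \'etale morphism of curves $f\colon Y\to X$ has a \emph{different function} $\delta_f$. Its value at a non-rigid point $y$ is the logarithmic different of $\calH(y)/\calH(x)$, where $x=f(y)$. For $k=\ov k$, Cohen, Temkin and Trushin proved that $\delta_f$ is piecewise monomial and that
\begin{equation}\label{ctteq}
2g(y)-2=n_y(2g(x)-2)+\sum_{v\in\Br(y)}(-\slope_v\delta_f+n_v-1)
\end{equation}
at every point $y$ of type 2, see \cite[Corollary 4.1.8 and Theorem 4.5.4]{CTT}. Here $\Br(y)$ is the set of branches at $y$, and $n_y$, $n_v$ are local degrees of $f$. Our aim is to remove the assumption $k=\ov k$.

This cannot be done by passing to $\ov k$, because the different changes under that base change. For instance, if $k'/k$ is finite and separable, then $X_{k'}\to X$ splits over $\ov k$, while its different function reflects the wild ramification of $k'/k$.

General ground fields are also forced on us in higher dimension. Let $X\to S$ be a smooth family of curves and let $f\colon Y\to X$ be \'etale. The restriction of $\delta_f$ to a fiber $Y_s$ is the different function of a morphism of curves over $\calH(s)$. Even if $S$ is a line over an algebraically closed field, $\calH(s)$ can have an imperfect residue field or a non-trivial defect.

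\subsection{Known results}

\subsubsection{Algebraically closed fields}
Piecewise monomiality of the different on certain intervals goes back to L\"utkebohmert \cite{Lut}. After \cite{CTT}, Temkin refined $\delta_f$ to the profile function \cite{Tem17}, and Bojkovi\'c refined \eqref{ctteq} accordingly \cite{Boj}. Brezner and Temkin \cite{BT}, following a remark of Illusie, interpreted $\delta_f$ as the norm of the trace section of the dualizing sheaf. We use this idea throughout. A recent application of the different function to the wild locus is given in \cite{HT}. The balancing conditions of \cite{CTT,Boj,BT} all concern algebraically closed ground fields.

\subsubsection{Discretely valued fields}
Over a discretely valued field one has the weight functions of Musta\c t\u a and Nicaise \cite{MN}, whose Laplacians on curves were computed by Baker and Nicaise \cite{BN}. Waeterschoot proved a Riemann--Hurwitz formula for the different on skeletons, first for curves \cite{Wa1} and then in any dimension \cite{Wa2}. These are the results closest to ours. They rely on regular or toroidal models, which are not available when the valuation is dense.

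\subsubsection{General fields}
K\"ahler seminorms are defined over any ground field in \cite{Tem16}. Green, Matignon and Pop \cite{GMP} proved inequalities between the genus of a curve and the genera of its reductions, in which the defect appears as a factor. We are not aware of an earlier balancing condition, or of an exact genus formula, in the presence of defect.

\subsection{Main results and outline of the paper}

\subsubsection{Residual curves}
The idea is to use a base change that preserves all differents and destroys the defect. In Section \ref{fieldsec} we construct, as an ultrapower, a spherically complete extension $l/k$ with $|l^\times|=\bfR_{>0}$, such that the tensor norm on $l\otimes_kK$ is multiplicative for every analytic $k$-field $K$. This base change turns defect into residual inseparability.

The projection $X_l\to X$ then has a canonical section $\sigma$, studied in Section \ref{curvesec}. We call $x\in X$ \emph{thick} if $\sigma(x)$ is of type 2. All points of types 2 and 3 are thick, and so are some points of type 4. A point that is neither thick nor rigid is called \emph{thin}. Thin points are ends of $X$.

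The germ reduction at $\sigma(x)$ of a thick point $x$ is a regular proper curve $C_x$ over $\wt l$, which need not be smooth. Each $v\in\Br(x)$ gives a closed point of $C_x$. We set
$$\chi(x)=\chi(C_x,\calO_{C_x}),\qquad m_v=[\wt l(v):\wt l].$$
These integers do not depend on $l$. If $k=\ov k$, then the thick points are those of types 2, 3 and 4, $\chi(x)=1-g(x)$ and $m_v=1$.

\subsubsection{The local formula}
Our main result is proved in Section \ref{difsec}. The slope at a branch means the sum of the usual slopes at its preimages over $\ov k$.

\begin{theorem}\label{mainth}
Let $f\colon Y\to X$ be a generically \'etale morphism of curves over $k$.

(i) The function $\delta_f$ is piecewise monomial on every closed interval whose endpoints are not thin.

(ii) Let $y\in Y$ be thick and $x=f(y)$. Then almost all the numbers
$$S_v=-\slope_v\delta_f+n_vm_{f(v)}-m_v,\qquad v\in\Br(y),$$
vanish, and
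$$-2\chi(y)=-2n_y\chi(x)+\sum_{v\in\Br(y)}S_v.$$
\end{theorem}

\begin{remark}
(i) For $k=\ov k$ this is \eqref{ctteq}. For discretely valued $k$, the invariants $\chi$ and $m$ reproduce the canonical divisor of a regular model, see Example \ref{dvrex}.

(ii) The theorem applies to every fiber of a smooth family of curves. Thus it gives a balancing condition for the different function in any dimension, also at non-Abhyankar points, where no models can be used.

(iii) Over fields with defect, $\delta_f$ can break at a point of type 3, and a point of type 4 can contribute to the genus, see Examples \ref{ex3} and \ref{ex4}. Neither can happen when $k=\ov k$.
\end{remark}

\subsubsection{Skeletons}
In Section \ref{skelsec} we pass to projective curves. Open discs are replaced by \emph{quasi-discs}. These are open trees with one branch at infinity, in which every thick point $z$ satisfies $\chi(z)=m_v$ for the branch $v$ pointing towards the boundary. A \emph{skeleton} is a connected finite graph whose complement is a disjoint union of quasi-discs. An edge $e$ is \emph{regular} if $\chi$ and $m$ have one common constant value $m_e$ along it. Any graph with thick vertices can be subdivided into regular edges.

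\begin{theorem}\label{skelth}
Let $X$ be a connected projective curve over $k$.

(i) The curve $X$ has a skeleton.

(ii) If $\Gamma\subset X$ is a connected finite graph with thick vertices $x$ and regular edges $e$, then
$$\chi(X,\calO_X)\le\sum_x\chi(x)-\sum_em_e,$$
with equality if and only if $\Gamma$ is a skeleton.

(iii) Let $f\colon Y\to X$ be a finite generically \'etale morphism from a connected curve, and let $\Gamma_X$ be a skeleton containing the branch points of $f$. Then $f^{-1}(\Gamma_X)$ is a skeleton if and only if $S_v=0$ for every branch $v$ leaving it. There exists a skeleton $\Gamma_X$ for which this holds.
\end{theorem}

Part (iii) extends \cite[Theorem 6.3.4]{CTT}. The genus formula for wide open domains \cite[Theorem 6.2.7]{CTT} is extended in Theorem \ref{wideth}.

\subsubsection{Thin points}
One would like to drop the restriction on endpoints in Theorem \ref{mainth}(i). In Section \ref{thinsec} we show that this is impossible in general, and we determine what is true.

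\begin{theorem}\label{thinth}
Consider finite generically \'etale morphisms $f\colon Y\to X$ of projective curves over $k$.

(i) The function $\delta_f$ is continuous on every interval of $Y$.

(ii) It is piecewise monomial on every closed interval, for every $f$, if and only if $\delta_{k'/k}=1$ for all finite separable extensions $k'/k$.
\end{theorem}

The condition in (ii) holds for perfectoid fields, and it fails for $\mathbf Q_p$ and $\mathbf F_p((t))$. We do not treat ground fields of higher rank. In higher dimension our results are fiberwise, and we say nothing about the variation of $\delta_f$ along the base.

\section{Analytic fields}\label{fieldsec}

\subsection{The different}

\subsubsection{The definition}
For a map $\lambda$ between normed spaces we write $\|\lambda\|=\sup_{a\ne0}|\lambda(a)|/|a|$. The \emph{different} of a finite separable extension $L/K$ of analytic fields is
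$$\delta_{L/K}=\|\Tr_{L/K}\|.$$
If the valuation is dense, this is the absolute value of the different ideal $\mathfrak D$, and it agrees with the definition in \cite{CTT} by \cite[Theorem 6.3.23]{GR}. If the valuation is discrete, it is the logarithmic different $|\mathfrak D||\pi_L|/|\pi_K|$. Clearly $|n|\le\delta_{L/K}\le1$ for $n=[L:K]$, and $\delta_{L/K}=1$ for tame extensions.

\begin{lemma}\label{multlem}
Let $L/K$ be an extension of real-valued fields, $\lambda\colon L\to K$ a bounded $K$-linear map, and $\rho$ a bounded additive map from $K$ to a normed space. Then $\|\rho\circ\lambda\|=\|\rho\|\|\lambda\|$. In particular, the different is multiplicative in towers.
\end{lemma}
\begin{proof}
Fix $a\in L^\times$. The supremum of $|\rho(\lambda(ba))|/|ba|$ over $b\in K^\times$ equals $\|\rho\||\lambda(a)|/|a|$. Now take the supremum over $a$.
\end{proof}

\subsection{Saturations}

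\subsubsection{Universal extensions}
We use the following standard facts, see \cite{Gru}. A finite-dimensional normed $k$-space has an $\alpha$-orthogonal basis for every $\alpha<1$. Such a basis stays $\alpha$-orthogonal for the tensor norm after an extension of $k$. Consequently, tensor products preserve isometric embeddings, and extension of scalars preserves norms of functionals.

An analytic extension $l/k$ is \emph{universal} if the tensor norm on $l\otimes_kK$ is multiplicative for every analytic $k$-field $K$. This notion comes from \cite[Section 5.2]{Ber90} and \cite{Poi}. We then denote the completed fraction field of $l\otimes_kK$ by $lK$. By associativity of tensor norms, $lK/K$ is universal, and universal extensions are closed under towers and completed increasing unions. The field $\wh{k(T)}$ with a Gauss valuation of any radius is universal over $k$. If $k=\ov k$, then every extension is universal by \cite[Corollaire 3.14]{Poi}.

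\subsubsection{Saturated fields}\label{satsec}
We call $l$ \emph{saturated} if it is spherically complete, $|l^\times|=\bfR_{>0}$ and $\wt l$ is infinite. Every finite-dimensional normed space over such a field has an orthonormal basis. The stability theorem \cite[Theorem 5.3.2/1]{BGR} gives $[K:\wh{l(t)}]=[\wt K:\wt l(\wt t)]$ for every finite extension $K$ of the Gauss field $\wh{l(t)}$ of radius one. A \emph{saturation} of $k$ is a saturated universal extension of $k$.

\begin{lemma}
Every $k$ has a saturation.
\end{lemma}
\begin{proof}
After adjoining two Gauss variables, we can assume that $|k^\times|$ is dense and $\wt k$ is infinite. Fix a non-principal ultrafilter on $\mathbf N$. For an analytic field $K$, let $K^*$ be the quotient of the ring of bounded sequences in $K$ by the kernel of the semivaluation $(a_n)\mapsto\lim|a_n|$, the limit being taken along the ultrafilter.

Then $k^*$ is a valued field with value group $\bfR_{>0}$. A diagonal argument shows that it is spherically complete, see \cite{Dia}. If $K\supseteq k$, then the map $k^*\otimes_kK\to K^*$ is contracting. A family in $K$ that is $\alpha$-orthogonal over $k$ is $\alpha$-orthogonal over $k^*$ inside $K^*$. Letting $\alpha\to1$, we see that the map is isometric, so the tensor norm is multiplicative.
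\end{proof}

Ultrapowers are used to control ramification in a different setting by Jahnke and Kartas \cite{JK}.

\begin{lemma}\label{bclem}
Let $l/k$ be universal and let $K$ be an analytic $k$-field.

(i) If $L/K$ is finite, then $lL=lK\otimes_KL$ isometrically. If $L/K$ is also separable, then $\delta_{lL/lK}=\delta_{L/K}$.

(ii) The map $\wt l\otimes_{\wt k}\wt K\to\wt{lK}$ is injective, and the extension $\wt l/\wt k$ is regular. If $k$ is saturated, then $\wt{lK}$ is the fraction field of $\wt l\otimes_{\wt k}\wt K$.
\end{lemma}
\begin{proof}
(i) The finite $lK$-algebra $lK\otimes_KL$ has a multiplicative norm, so it is a complete field. It contains $l\otimes_kL$ isometrically and hence equals $lL$. The norm of the trace is preserved by extension of scalars.

(ii) A $\wt k$-independent family in $\wt K$ lifts to an orthonormal family, which stays orthonormal over $l$. This gives injectivity, and taking $K=\ov k$ gives regularity. If $k$ is saturated, then all finite-dimensional subspaces of $K$ have orthonormal bases. So the reduction of $l\otimes_kK$ is $\wt l\otimes_{\wt k}\wt K$, and the last claim follows.
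\end{proof}

\section{Analytic curves}\label{curvesec}
For the general theory of curves we refer to \cite{Duc} and \cite[Section 3]{CTT}.

\subsection{Slopes and base change}

\subsubsection{Slopes}
A curve $X$ is the quotient of $\ov X=X_{\ov k}$ by the Galois group of $k$. The type of a point is the type of its preimages. A point $z$ is \emph{rigid} if $\deg z=[\calH(z):k]$ is finite. A function on an interval of $X$ is \emph{piecewise monomial} if its pullback to a lift of this interval to $\ov X$ is so. We allow arbitrary positive real coefficients. If a branch $v$ has finitely many preimages $\ov v$, we set
$$\slope_v\phi=\sum_{\ov v}\slope_{\ov v}\phi .$$

Let $f$ be generically \'etale. For a non-rigid $y$ we have $n_y=[\calH(y):\calH(f(y))]$, and $n_v$ is the value of this function along $v$. The corresponding facts over $\ov k$ give
\begin{equation}\label{pulleq}
\slope_v(\phi\circ f)=n_v\slope_{f(v)}\phi,\qquad\sum_{v\in\Br(y),\,f(v)=u}n_v=n_y.
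\end{equation}

We say that a function $t$ is \emph{monomial} at $z$ if it induces a Gauss valuation on $k(t)$. If $|t|$ is strictly monotone on an interval, then $t$ is monomial at its interior points, because the absolute value of the coordinate on $\bfP^1$ is locally constant outside $[0,\infty]$.

\subsubsection{The canonical section}
Let $l/k$ be universal and let $\pi\colon X_l\to X$ be the projection. The valuation of $l\calH(x)$ defines a point $\sigma(x)\in\pi^{-1}(x)$. The section $\sigma$ commutes with morphisms. By Lemma \ref{bclem}(i) it preserves local degrees and differents, and the fiber over a rigid point is a single point of the same degree.

\begin{lemma}\label{sectlem}
The map $\sigma$ is a closed embedding that preserves slopes. Every component of $X_l\setminus\sigma(X)$ is a tree attached to $\sigma(X)$ along a single branch.
\end{lemma}
\begin{proof}
Fix an embedding $\ov k\subset\ov l$ and let $\ov\sigma\colon X_{\ov k}\to X_{\ov l}$ be the canonical section. It is an isometric closed embedding whose complement is a disjoint union of open discs. Indeed, semistable reduction reduces this to the evident cases of discs and annuli.

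Since $l/k$ is universal, the map $\ov k\otimes_kl\to\ov l$ is isometric and the Galois group of $l$ surjects onto that of $k$. If $\ov x$ lies over $x$, we obtain isometric embeddings
$$\calH(x)\otimes_kl\subseteq\calH(\ov x)\otimes_{\ov k}(\ov k\otimes_kl)\subseteq\calH(\ov x)\otimes_{\ov k}\ov l.$$
Hence $\ov\sigma(\ov x)$ lies over $\sigma(x)$. So $\ov\sigma$ maps the Galois orbit over $x$ bijectively onto the orbit over $\sigma(x)$, and the lemma follows by passing to quotients.
\end{proof}

\subsection{Residual curves}

\subsubsection{The saturated case}
Assume that $k$ is saturated. Then there are no points of type 3. For $x$ of type 2, let $C_x$ be the regular proper $\wt k$-curve with function field $\wt{\calH(x)}$. Its closed points correspond to the branches at $x$, in such a way that $\slope_v|h|$ has the sign of $-\ord_v\wt h$ whenever $h\in\calO_{X,x}$ and $|h|_x=1$. We set $\chi(x)=\chi(C_x,\calO_{C_x})$, with dimensions taken over $\wt k$, and $m_v=[\wt k(v):\wt k]$. Since $H^0(C_x,\calO_{C_x})$ embeds into $\wt k(v)$,
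\begin{equation}\label{chim}
\chi(x)\le m_v\qquad\text{for all }v\in\Br(x).
\end{equation}

\subsubsection{The general case}
For arbitrary $k$ we choose a saturation $l$, and define thick and thin points, $C_x$, $\chi(x)$ and $m_v$ through $\sigma$, as in the introduction. To see that the choice is irrelevant, note that two saturations $l_1$, $l_2$ are contained in a saturation of $l_1l_2$, which is universal over both. By Lemma \ref{bclem}(ii), a universal extension of saturated fields preserves the property of being or not being of type 2. It replaces $C_x$ by its base change along a regular field extension, and this changes neither $\chi(x)$ nor $m_v$.

\subsection{The structure of a branch}

\subsubsection{A basis along a branch}\label{basissec}
Assume that $k$ is saturated. Let $v$ be a branch at a type 2 point $x$, and set $\kappa=\wt k(v)$ and $m=m_v$. Choose $t,s,b_1,\dots,b_m\in\calO_{X,x}$ of absolute value one at $x$ such that
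\begin{itemize}
\item $dt\ne0$, and $v$ is the only zero of $\wt t$, say of order $e$;
\item $\wt s$ is a uniformizer at $v$;
\item $b_1=1$, the $\wt b_i$ are regular at $v$, and their values form a basis of $\kappa$.
\end{itemize}
The function $\wt t$ exists by Riemann--Roch, and $dt\ne0$ is achieved by a small perturbation of a lift.

\begin{lemma}\label{branchlem}
There is an interval $I=[x,x']$ along $v$ with the following properties.

(i) For every $z\in I$, the function $t$ is monomial at $z$, and the elements $b_is^j$ with $0\le j<e$ form an orthogonal basis of $\calH(z)$ over $\wh{k(t)}$.

(ii) If $z$ is an interior point of $I$, then $C_z=\bfP^1_\kappa$ and the two branches along $I$ are $\kappa$-points.

Moreover, $\slope_v|h|=-m\ord_v\wt h$ whenever $|h|_x=1$.
\end{lemma}
\begin{proof}
The elements $\wt b_i\wt s^j$ form a basis of $\calO_{C_x,v}$ over $\wt k[\wt t]_{(\wt t)}$. Stability now gives (i) at $x$, and shows that $t$ has degree $em$ at $x$. Hence its local degree is at most $em$ near $x$.

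Lift the structure constants of $\kappa$ to elements $c_{ijr}\in k^\circ$. Choose a $k^\circ$-linear combination $b$ of the $b_i$ such that $\wt b$ and $\wt t/\wt s^e$ have the same value at $v$. If $I$ is short, then $|t|$ is strictly monotone on it, and on $I\setminus\{x\}$ we have
$$|b_i|=1,\qquad\Bigl|b_ib_j-\sum_rc_{ijr}b_r\Bigr|<1,\qquad|t/s^e-b|<1.$$
So for $z\in I\setminus\{x\}$ the $b_i$ define an embedding of fields $\kappa\to\wt{\calH(z)}$.

Take $c\in k$ with $|c|=|s|_z$ and let $\tau$ be the reduction of $s/c$ at $z$. The reduction of $t/c^e$ is $\wt b\tau^e$, and it is transcendental over $\wt k$ because $t$ is monomial at $z$. The $em$ elements $\wt b_i\tau^j$ form a basis of $\kappa(\tau)$ over $\wt k(\wt b\tau^e)$. Comparing with the bound on the local degree, we obtain (i) and the equality $\wt{\calH(z)}=\kappa(\tau)$. The branches along $I$ are $\tau=0$ and $\tau=\infty$, since $|s|$ is non-constant on them.

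Finally, the homomorphisms $\slope_v|h|$ and $-\ord_v\wt h$ always have the same sign, so they are proportional. For $h=t$ the slope is $-em$ by \eqref{pulleq}.
\end{proof}

\subsubsection{The branch at a rigid point}\label{rigidsec}
The same argument applies to a rigid point $x$ of degree $m$. Take for $s=t$ a uniformizer of $\calO_{X,x}$ with $dt\neq0$. Take functions $b_i$ whose values at $x$ form an orthonormal basis of $\calH(x)$, and set $\kappa=\wt{\calH(x)}$. Then $t$ has local degree $m$ at $x$, and (i) and (ii) hold with $e=1$ on $I\setminus\{x\}$.

By compactness, over any $k$, a closed interval without thin endpoints is a finite union of points and regular edges.

\section{The different function}\label{difsec}

\subsection{The norm of a differential form}

\subsubsection{Residues}
A branch $\ov v$ at a type 2 point of $\ov X$ runs along an annulus. Choose a coordinate $\tau$ on it whose absolute value decreases along $\ov v$, and set $\Res_{\ov v}(\sum a_i\tau^i\,d\tau/\tau)=a_0$.

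This residue is independent of $\tau$ and commutes with traces along finite \'etale morphisms of annuli. Indeed, the forms $dh/h$ with $h$ invertible span a dense subspace, as one sees from $h=\tau$ and $h=1-c\tau^{\pm1}$. The residue of $dh/h$ is the exponent of the dominant term of $h$. The trace of $dh/h$ is $dN(h)/N(h)$, and the norm $N(h)$ has the same dominant exponent as $h$.

For a branch $v$ of $X$ we set $\Res_v=\sum_{\ov v}\Res_{\ov v}$.

\subsubsection{The definition}
Assume that $k$ is saturated. Let $x$ be of type 2 and let $\omega$ be a differential form near $x$. Consider the functionals $\rho_v(h)=\Res_v(h\omega)$ on the field $\calO_{X,x}$, and set
$$\|\omega\|_x=\sup_{v\in\Br(x)}\|\rho_v\|.$$
Clearly $\|h\omega\|_x=|h|_x\|\omega\|_x$, and $\|dt/t\|=1$ at all points of $(0,\infty)\subset\bfP^1$.

\begin{lemma}\label{normlem}
If $f$ is \'etale at a type 2 point $y$ and $x=f(y)$, then $\|f^*\omega\|_y=\delta_f(y)\|\omega\|_x$.
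\end{lemma}
\begin{proof}
Let $\rho_u$ and $\rho_v$ be the functionals attached to $\omega$ and $f^*\omega$. For $u\in\Br(x)$ we have
\begin{equation}\label{reseq}
\rho_u\circ\Tr=\sum_{f(v)=u}\rho_v.
\end{equation}
The left side has norm $\delta_f(y)\|\rho_u\|$ by Lemma \ref{multlem}. It remains to show that the right side has norm $\max_v\|\rho_v\|$.

Fix $v$ over $u$. Choose $a$ with $|a|_y\le1$ such that $\wt a$ equals $1$ at $v$ and $0$ at the other branches over $u$, and set $a_N=1-(1-a^N)^N$. Then $|a_N|_y\le1$. On small closed annuli inside the branches, $a_N$ tends uniformly to $1$ for $v$ and to $0$ for the others. Hence $\rho_v(h)=\lim_N\sum_w\rho_w(a_Nh)$, and so $\|\rho_v\|\le\|\sum_w\rho_w\|$.
\end{proof}

\subsubsection{A formula for the norm}
Let $t$ be monomial at $x$, with $dt\ne0$. Applying the lemma to $t$ gives
\begin{equation}\label{lambdaeq}
\|\omega\|_x=\|\lambda_t\|,\qquad\text{where}\quad\lambda_t(h)=\Tr_{\calH(x)/\wh{k(t)}}\Bigl(\frac{h\omega}{dt/t}\Bigr).
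\end{equation}
By Lemma \ref{bclem}(i), this number is preserved by universal extensions of saturated fields. So over any $k$ we can define $\|\omega\|_x=\|\omega\|_{\sigma(x)}$ for thick $x$, and Lemma \ref{normlem} holds at all thick points.

\subsection{Reduction of forms}

\subsubsection{Duality on the residual curve}
Let $C$ be an integral regular proper curve over $\wt k$. Its dualizing sheaf $\omega_C$ is invertible of degree $-2\chi(C,\calO_C)$. We recall duality for a non-constant, possibly inseparable, map $\wt t\colon C\to\bfP^1$, see \cite{Tat}. Rational sections $\theta$ of $\omega_C$ correspond bijectively to $\wt k(\wt t)$-linear maps $\mu\colon\wt k(C)\to\wt k(\wt t)$, by the rule
\begin{equation}\label{dualeq}
\sum_{v\mapsto u}\res_v(h\theta)=\res_u\bigl(\mu(h)\,d\wt t/\wt t\bigr)
\end{equation}
for all $h\in\wt k(C)$ and all closed points $u\in\bfP^1$. Each $\res_v$ is $v$-adically continuous, and $\theta$ is regular at $v$ if and only if $\res_v(\calO_{C,v}\theta)=0$.

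\begin{lemma}\label{redlem}
Assume that $k$ is saturated, $x$ is of type 2 and $\|\omega\|_x\le1$. There is a unique rational section $\wt\omega$ of $\omega_{C_x}$ that corresponds to the reduction $\wt\lambda_t$ for every $t$ monomial at $x$ with $|t|_x=1$ and $dt\neq0$. If $\|\omega\|_x=1$, then $\wt\omega\ne0$, the function $\|\omega\|$ is monomial near $x$ along every branch $v$, and
$$\slope_v\|\omega\|=-m_v(\ord_v\wt\omega+1).$$
\end{lemma}
\begin{proof}
Let $\theta_t$ be the section corresponding to $\wt\lambda_t$. On $\bfP^1$, the residue of $h\,dt/t$ at a branch of the Gauss point reduces to the residue of $\wt h\,d\wt t/\wt t$. Reducing \eqref{reseq} and comparing with \eqref{dualeq}, we get
$$\sum_{v\mapsto u}\wt\rho_v(h)=\sum_{v\mapsto u}\res_v(h\theta_t).$$
Taking for $t$ a function whose reduction vanishes only at $v$, we see that $\wt\rho_v$ is $v$-adically continuous. For arbitrary $t$, weak approximation then gives $\wt\rho_v(h)=\res_v(h\theta_t)$. So $\wt\omega=\theta_t$ does not depend on $t$.

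Assume that $\|\omega\|_x=1$. Fix $v$ and use the notation of \ref{basissec}. The degree of $t$ is constant along $I$, so the trace of germs at $x$ computes the trace at every $z\in I$ close to $x$. By \eqref{lambdaeq} and Lemma \ref{branchlem},
$$\|\omega\|_z=\max_{i,j}\frac{|\lambda_t(b_is^j)|_z}{|b_is^j|_z}.$$
In particular $\wt\lambda_t\ne0$, and $\|\omega\|$ is monomial near $x$. Its slope is $-m_v\nu$, where $\nu$ is the minimum of $\ord_v\wt\lambda_t(h)-\ord_vh$ over the elements $h=\wt b_i\wt s^j$. These form an orthogonal basis for $\ord_v$, so $\nu$ is also the minimum over all $h\ne0$.

Multiplying $h$ by powers of $\wt t$, we see that $-\nu$ is the largest order of an element $h$ with $\ord_v\wt\lambda_t(h)\le0$. By \eqref{dualeq}, $h\wt\omega$ is regular at $v$ if and only if all elements of $\wt\lambda_t(h\calO_{C_x,v})$ vanish at $\wt t=0$. Hence $-\nu=-\ord_v\wt\omega-1$.
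\end{proof}

\subsubsection{The degree of a form at a branch}
Now let $k$ be arbitrary. For a non-zero form $\omega$ and a branch $v$ at a thick point, we set
$$\deg_v\omega=-\slope_v\|\omega\|-m_v.$$

\begin{theorem}\label{formth}
Let $\omega$ be a non-zero meromorphic form on a connected curve $X$.

(i) If $x$ is thick, then $m_v$ divides $\deg_v\omega$ for $v\in\Br(x)$, almost all these degrees vanish, and
$$\sum_{v\in\Br(x)}\deg_v\omega=-2\chi(x).$$

(ii) If $x$ is rigid, then $\|\omega\|$ is monomial on a short interval ending at $x$. For the branches $v$ of this interval that point towards $x$, we have $m_v=\deg x$ and $\deg_v\omega=\deg x\cdot\ord_x\omega$.
\end{theorem}
\begin{proof}
(i) Over a saturation $l$ we can scale $\omega$ to have norm one at $\sigma(x)$. Then $\deg_v\omega=m_v\ord_v\wt\omega$ by Lemma \ref{redlem}. This proves (i) with the sum taken over all branches at $\sigma(x)$. It remains to show that $\deg_v\omega=0$ for a branch $v$ that leaves $\sigma(X)$.

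Let $l_1,l_2,\dots$ be copies of $l$, and let $l'$ be a saturation of the completed union of the fields $l_1l_2\cdots l_n$. Then $l'$ is universal over each $l_i$. We obtain projections $\pi_i\colon X_{l'}\to X_l$ with sections $\sigma_i$, and all $\sigma_i$ agree on $\sigma(X)$. For $z\in X_l$ and $i\ne j$ there is an isometric embedding
$$\calH(z)\otimes_kl_i=\calH(z)\otimes_{l_j}(l_j\otimes_kl_i)\subseteq\calH(z)\otimes_{l_j}l',$$
which shows that $\pi_i\sigma_j=\sigma\pi$. So an equality $\sigma_i(z)=\sigma_j(z')$ forces $z=\sigma\pi(z')\in\sigma(X)$.

It follows that the branches $\sigma_i(v)$ are pairwise distinct. They start at one point, and $\omega$ has degree $\deg_v\omega$ at each of them. Only finitely many branches at a point of $X_{l'}$ have non-zero degree, so $\deg_v\omega=0$.

(ii) We can assume that $k$ is saturated and use the notation of \ref{rigidsec}. Multiplying by a power of $t$, we can assume that $\ord_x\omega=0$. By duality, $\lambda=\Tr(\,\cdot\,\omega/dt)$ then generates the $\calO_{X,x}$-module of $\calO_{\bfA^1,0}$-linear functionals on $\calO_{X,x}$. The $b_i$ form a basis of $\calO_{X,x}$, so the functions $\lambda(b_i)$ are regular at $0$ and do not all vanish there. Near $x$ we get
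$$\|\omega\|=|t|\max_i|\lambda(b_i)|=c|t|$$
for a constant $c>0$. The slope towards $x$ is $-\deg x$, as required.
\end{proof}

\subsection{Local Riemann--Hurwitz formula}

\begin{proof}[Proof of Theorem \ref{mainth}]
Choose locally a non-zero form $\omega$ on $X$. By Lemma \ref{normlem},
$$\delta_f=\|f^*\omega\|/(\|\omega\|\circ f)$$
at all thick points. Lemma \ref{redlem} and Theorem \ref{formth}(ii) show that $\delta_f$ is monomial along every branch at a thick or rigid point. At a rigid point we define $\delta_f$ as the limit. Now (i) follows from compactness of the interval.

For $v\in\Br(y)$ and $u=f(v)$, the same equality and \eqref{pulleq} give
\begin{equation}\label{Seq}
S_v=\deg_v(f^*\omega)-n_v\deg_u\omega.
\end{equation}
Summing over $v$ and using \eqref{pulleq} and Theorem \ref{formth}(i), we obtain (ii).
\end{proof}

\begin{remark}\label{sloperem}
(i) Let $e_v$ be the ramification index of $C_y\to C_x$ at $v$. Lemma \ref{branchlem} and \eqref{pulleq} give $n_vm_{f(v)}=e_vm_v$. Thus $S_v=-\slope_v\delta_f+m_v(e_v-1)$.

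(ii) Let $y$ be rigid, with ramification index $e_y$, and let $d_y$ be the length of $\Omega_{Y/X,y}$. By Theorem \ref{formth}(ii), the slope of $\delta_f$ away from $y$ is $(d_y-e_y+1)\deg y$. This extends the slope formula of \cite[Theorem 4.6.4]{CTT}.

(iii) Theorem \ref{mainth}(i) also holds for quasi-smooth curves with boundary. By multiplicativity it suffices to treat maps to $\bfA^1$, and a quasi-\'etale map is $G$-locally the restriction of an \'etale one \cite[Section 3]{Ber94}.
\end{remark}

\section{Skeletons and genus formulas}\label{skelsec}
In this section all curves are connected and projective.

\subsection{Wide open domains}

\subsubsection{Terminology}
A \emph{wide open domain} $U$ is a component of the complement of a finite non-empty set of thick points. We denote by $U_\infty$ the finite set of branches that start on its boundary and point into $U$. For a rational function $h\ne0$, the slope formula over $\ov k$ gives
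\begin{equation}\label{pleq}
\sum_{v\in U_\infty}\slope_v|h|=-\deg(\dv h|_U).
\end{equation}

We call $U$ a \emph{tree} if it contains no loop and $U_\infty$ is a single branch. Every point of a tree has one \emph{upward} branch, which points towards the boundary. The other branches, and the branch in $U_\infty$, are \emph{downward}. A downward branch $v$ bounds a tree $U_v$.

A tree is a \emph{quasi-disc} if $\chi(z)=m_v$ for each of its thick points $z$, where $v$ is the upward branch at $z$. Graphs are assumed to contain a thick point and no thin point. A \emph{skeleton} is a connected finite graph whose complement is a disjoint union of quasi-discs. For $k=\ov k$, quasi-discs are just open discs.

\subsubsection{Two lemmas}
The first lemma is a positivity statement. The second will show that thin points carry no genus.

\begin{lemma}\label{poslem}
Let $U$ be a tree bounded by a branch $v\in\Br(x)$, and let $\omega$ be a rational form without zeros in $U$. Then $\deg_v\omega\le0$. If $k$ is saturated and $\deg_v\omega=0$, then the reductions of the rational functions $h$ with $|h|_x\le1$ and no poles in $U$ are $v$-adically dense in $\calO_{C_x,v}$.
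\end{lemma}
\begin{proof}
By Lemma \ref{sectlem} we can assume that $k$ is saturated, and then that $\|\omega\|_x=1$. Choose a rational function $t$ with a zero and no pole in $U$, such that $dt\ne0$ and $|t|_x=1$. Then $\wt t(v)=0$ by \eqref{pleq}, and $t$ maps $U$ into the open unit disc $D$.

Let $B\subset k(t)$ be the ring of functions without poles in $D$, so that $\wt B=\wt k[\wt t]_{(\wt t)}$. Let $M$ be its integral closure in $k(X)$. We norm $k(X)$ by the maximum over the preimages $x_j$ of the Gauss point. By stability, the reduction $\prod_j\wt{\calH(x_j)}$ has dimension $n=\deg t$ over $\wt k(\wt t)$. The reduction $\wt M$ spans this space and lies in the integral closure $N$ of $\wt B$, which is finite over $\wt B$. Hence $\wt M$ is free of rank $n$. Lift a basis to elements $e_1,\dots,e_n\in M$, which form an orthonormal basis of $k(X)$ over $k(t)$.

We claim that the $e_i$ generate $M$ over $B$. Otherwise, by partial fractions, $M$ contains an element $\sum(r_i/q)e_i$, where $q$ is monic with all roots in $D$, $\deg r_i<\deg q$ and $\max|r_i|=1$. Since $\wt q=\wt t^{\deg q}$, its reduction does not lie in $\wt M$. This is a contradiction.

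Now let $\theta$ be a rational section of $\omega_{C_x}$ that is regular at all zeros of $\wt t$. By \eqref{dualeq}, with $d\wt t$ in place of $d\wt t/\wt t$, it defines a functional $N\to\wt B$, taken to be zero on the factors with $x_j\ne x$. Using the basis $e_i$, lift its restriction to $\wt M$ to a $B$-linear map $M\to B$ of norm at most one. This map equals $\Tr(\,\cdot\,\eta/dt)$ for a rational form $\eta$ that is regular on $t^{-1}(D)$. By construction $\|\eta\|_x\le1$ and $\wt\eta=\theta$.

The function $h=\eta/\omega$ has no poles in $U$, satisfies $|h|_x\le1$, and $\wt h\wt\omega=\theta$. By \eqref{pleq}, $\wt h$ is regular at $v$. The sections $\theta$ under consideration are dense in the stalk of $\omega_{C_x}$ at $v$, and both claims follow.
\end{proof}

\begin{lemma}\label{inflem}
If $z$ is thin, then $m_v\to\infty$ as the origin of $v$ tends to $z$.
\end{lemma}
\begin{proof}
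We can assume that $k$ is saturated. Fix $N$. We first find a neighborhood $U$ of $z$ without rigid points of degree at most $N$. Using a finite map, it suffices to do this for $z\in\bfA^1$.

Choose an orthonormal basis $P_i$ of the space of polynomials of degree at most $N$, normed by $|\ |_z$. Each $|P_i|$ is constant near $z$, since $z$ is a non-rigid end. Hence there is $z'\in(z,\infty)$ such that $|P|_{z'}\le|P|_z$ for all $P$ in this space. Let $U$ be the component of $\bfP^1\setminus\{z'\}$ that contains $z$. If $P\neq0$ had a zero in $U$, then we would have $|P|<|P|_{z'}$ on $U$. So $U$ is as required.

Returning to $X$, shrink $U$ to a tree and let $v$ be a branch at a type 2 point of $U$. By Lemma \ref{branchlem}, there is $w\in U$ with $C_w=\bfP^1_\kappa$ and $[\kappa:\wt k]=m_v$. Lift a coordinate of $C_w$ to a rational function $s$. For almost all $\wt c\in\wt k$, the branch $\wt s=\wt c$ bounds a tree inside $U$ in which $s$ has no poles. By \eqref{pleq}, the zeros of $s-c$ in this tree have total degree $m_v$. Thus $m_v>N$.
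\end{proof}

\subsection{Existence of skeletons}

\begin{theorem}\label{existth}
For every rational form $\omega\ne0$ on $X$, there is a skeleton $\Gamma$ containing the support of $\dv\omega$ such that $\deg_v\omega=0$ for all downward branches $v$ of $X\setminus\Gamma$.
\end{theorem}
\begin{proof}
Let $\Gamma_0$ be the image of a Galois invariant skeleton of $\ov X$ that contains the support of $\dv\omega$. The components of $X\setminus\Gamma_0$ are trees. For a downward branch $v$ set $a_v=-\deg_v\omega$. This is a non-negative integer by Lemma \ref{poslem}.

If $v$ and $v'$ are opposite branches on a regular edge $e$ on which $\|\omega\|$ is monomial, then
\begin{equation}\label{oppeq}
\deg_v\omega+\deg_{v'}\omega=-2m_e.
\end{equation}
By Theorem \ref{formth}(i), at an interior point of such an edge of $\Gamma_0$ the numbers $a_v$ add up to zero, so they all vanish. Hence only finitely many branches leaving $\Gamma_0$ have $a_v>0$.

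Let $z\notin\Gamma_0$ be thick, with upward branch $v$. Let $v'$ be the branch pointing towards $z$ at a point slightly above $z$. Then \eqref{oppeq} and Theorem \ref{formth}(i) give
\begin{equation}\label{floweq}
a_{v'}=2(m_v-\chi(z))+\sum_{w\in\Br(z),\,w\ne v}a_w.
\end{equation}
All terms are non-negative by \eqref{chim}. It follows that $\sum_ia_{w_i}\le a_w$ whenever the $U_{w_i}$ are disjoint trees inside $U_w$. Therefore, adding to $\Gamma_0$ the origins of all downward branches with $a_v>0$ and taking the closure, we attach only finitely many intervals. Call the result $\Gamma$.

No endpoint of these intervals is thin. Indeed, near such a point the positive integers $a_v$ would be bounded and divisible by $m_v$, contrary to Lemma \ref{inflem}. Finally, for a thick point $z\notin\Gamma$ the left side of \eqref{floweq} vanishes, so $\chi(z)=m_v$.
\end{proof}

Any connected finite graph containing $\Gamma$ has the same properties.

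\subsection{The genus formulas}

\subsubsection{The invariant $\Delta$}
For a wide open domain $U$ and a rational form $\omega\neq0$, define
$$2\Delta(U)=\deg(\dv\omega|_U)-\sum_{v\in U_\infty}\deg_v\omega.$$
By \eqref{pleq} this does not depend on $\omega$. We also allow $U=X$, in which case $\Delta(X)=-\chi(X,\calO_X)$.

\begin{theorem}\label{wideth}
Let $U\subset X$ be a wide open domain.

(i) We have $\Delta(U)\ge0$, with equality if and only if $U$ is a quasi-disc.

(ii) Let $f\colon Y\to X$ be finite and generically \'etale, with ramification divisor $R$. If $V$ is a component of $f^{-1}(U)$, of degree $n$ over $U$, then
$$2\Delta(V)-2n\Delta(U)=\deg(R|_V)-\sum_{v\in V_\infty}S_v.$$
\end{theorem}
\begin{proof}
(i) Take $\Gamma$ as in Theorem \ref{existth}, enlarged so that it contains all branches of $U_\infty$. Remove a short interval at each rigid leaf. By \ref{rigidsec}, the result is still a skeleton. Subdivide it so that the boundary points of $U$ are vertices, $U$ contains a vertex, and each edge is regular with $\|\omega\|$ monomial on it.

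Sum the identity of Theorem \ref{formth}(i) over the vertices $z\in U$. By Theorem \ref{formth}(ii), the branches leaving the graph contribute $\deg(\dv\omega|_U)$. By \eqref{oppeq}, the branches along the graph contribute $-2\sum_{e\subset U}m_e-\sum_{v\in U_\infty}\deg_v\omega$. Hence
\begin{equation}\label{Deltaeq}
\Delta(U)=\sum_{e\subset U}m_e-\sum_{z\in U}\chi(z).
\end{equation}

Choose a spanning tree of the connected graph $\Gamma\cap U$, rooted at one branch of $U_\infty$. Match each vertex with the edge leading from it towards the root. Now \eqref{chim} gives $\Delta(U)\ge0$. Equality holds if and only if no edge is unmatched and $\chi(z)=m_e$ for all matched pairs. The first condition says that $U$ is a tree. The second then says that it is a quasi-disc, since the required equality is automatic on the edges and outside the skeleton.

(ii) This follows from \eqref{Seq} and the equality $\dv f^*\omega=f^*\dv\omega+R$.
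\end{proof}

\begin{proof}[Proof of Theorem \ref{skelth}]
Part (i) is contained in Theorem \ref{existth}.

For (ii), choose a skeleton containing $\Gamma$ as in the preceding proof. Formula \eqref{Deltaeq} holds for $X$ itself and for every component $U$ of $X\setminus\Gamma$. Subdividing a regular edge does not change $\sum\chi(x)-\sum m_e$. Hence
$$\chi(X,\calO_X)=\sum_x\chi(x)-\sum_em_e-\sum_U\Delta(U),$$
and it remains to apply Theorem \ref{wideth}(i).

For (iii), let $V$ be a component of the complement of $f^{-1}(\Gamma_X)$. It is \'etale over a quasi-disc, so $2\Delta(V)=-\sum_{v\in V_\infty}S_v$. If all these $S_v$ vanish, then $V$ is a quasi-disc. Conversely, if $V$ is a quasi-disc, then the sum has a single term and this term vanishes. A graph whose complement consists of quasi-discs is connected, so the criterion follows.

To construct $\Gamma_X$, start with a skeleton $\Gamma'_X$ containing the branch points and a skeleton $\Gamma'_Y\supseteq f^{-1}(\Gamma'_X)$. Then $f$ takes downward branches to downward branches. Otherwise we could lift a path leading up to $\Gamma'_X$ to a path inside a tree of $Y\setminus\Gamma'_Y$, and this path would end in $\Gamma'_Y$. Set $\Gamma_X=f(\Gamma'_Y)$. Its complement is stable under moving downward, and hence so is the complement of $f^{-1}(\Gamma_X)$. The components of the latter are therefore trees inside quasi-discs.
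\end{proof}

\section{Thin points and examples}\label{thinsec}

\subsection{Continuity}

\begin{proof}[Proof of Theorem \ref{thinth}(i)]
Only a thin endpoint $y$ needs to be considered, and we can assume that $k$ is saturated. Set $x=f(y)$. Let $z\ne y$ be a point of the interval close to $y$, and let $v\in\Br(z)$ point towards $y$. Then $v$ and $u=f(v)$ bound trees $V\ni y$ and $U\ni x$, and $V\to U$ is finite \'etale of degree $n_y=n_v=n_z$. So one trace map computes all the traces along $[z,y]$. Consequently $\delta_f$ is, at $y$, a supremum of continuous functions that bound it from below near $y$. This gives $\delta_f(y)\le\liminf\delta_f(z)$, and it remains to show that $\delta_f(y)\ge\delta_f(z)$.

Fix a rational form $\omega\neq0$ on $X$. By Theorem \ref{existth}, we can assume that $\omega$ has no zeros or poles in $U$ and that $\deg_u\omega=\deg_vf^*\omega=0$. Then $S_v=0$, so $\slope_v\delta_f\ge0$ by Remark \ref{sloperem}(i).

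Choose $t$ as in \ref{basissec} for the branch $u$. Its pullback serves for $v$, since $v$ is the only branch at $z$ over $u$. Along $v$ near $z$, the norm of the trace is attained at one element $a$ of the orthogonal basis of Lemma \ref{branchlem}. Set $h=a/\Tr a$. Then $\Tr h=1$ and $|h|=\delta_f^{-1}$ along $v$. In particular $\slope_v|h|\le0$, so after scaling by a constant the reduction of $h$ is regular at $v$.

By the density in Lemma \ref{poslem}, there is a rational function $h_1$ without poles in $V$ such that $|h_1|_z\le|h|_z$,  and $|h_1-h|<|h|$ on a short open interval along $v$. On the image of this interval $|\Tr h_1-1|<1$. By the maximum principle, $|\Tr h_1|_x=1$ and $|h_1|_y\le|h_1|_z$. Therefore $\delta_f(y)\ge|h_1|_y^{-1}\ge\delta_f(z)$.
\end{proof}

\subsection{Failure of piecewise monomiality}

\begin{lemma}\label{towerlem}
Let $K$ have residue characteristic $p$, and let $L/K$ be cyclic of degree $p$ with $\delta=\delta_{L/K}<1$. Then there is a finite separable extension $K'/K$ with $\delta<\delta_{LK'/K'}<1$.
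\end{lemma}
\begin{proof}
Fix $\theta\in(\delta,1)$. If $\delta=|p|$, choose $\alpha\in L^\times$ of trace zero. Otherwise choose $\alpha$ with $|\Tr\alpha|>\max(|p|,\theta^{1/p}\delta)|\alpha|$. In both cases
\begin{equation}\label{treq}
|\Tr\alpha-p\beta|>\theta^{1/p}\delta|\alpha|\qquad\text{whenever }|\beta|=|\alpha|.
\end{equation}
A tame extension of $K$ does not change $\delta$. So we can assume that there is $c\in K$ with $\delta|\alpha|<|c|\le\theta|\alpha|$.

Let $T^p+a_1T^{p-1}+\dots+a_p$ be the characteristic polynomial of $\alpha$. Newton's identities give $|a_j|\le\delta|\alpha|^j$ for $j<p$. The polynomial $T^p+cT^{p-1}+a_p$ is separable, its roots have absolute value $|\alpha|$, and their sum is $-c$. Hence it has a root $\beta$ such that $K'=K(\beta)$ satisfies $|\Tr_{K'/K}\beta|\ge|c|$. Then $\delta_{K'/K}>\delta$, and so
$$\delta_{LK'/K'}\le\delta/\delta_{K'/K}<1.$$
In particular $[LK':K']=p$.

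Comparing the two polynomials gives $|\alpha^p-\beta^p|\le\theta|\alpha|^p$. Since $|p|\le\delta<\theta$, we get $|\alpha-\beta|\le\theta^{1/p}|\alpha|$. The trace of $\alpha-\beta$ from $LK'$ to $K'$ is $\Tr\alpha-p\beta$, so \eqref{treq} gives $\delta_{LK'/K'}>\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thinth}(ii)]
Assume that $\delta_{k'/k}=1$ for all finite separable $k'/k$. If $k'/k$ is Galois and $K$ is an analytic $k$-field, then $\Tr_{k'K/K}$ restricts on $k'$ to the trace onto an intermediate field. Hence $\delta_{k'K/K}=1$. By multiplicativity, $\delta_f$ is unchanged by finite Galois base changes. Their union is dense in $\ov k$, so the pullback of $\delta_f$ to $\ov Y$ is the different function of $f_{\ov k}$. The latter is piecewise monomial by Theorem \ref{mainth}(i), because $\ov Y$ has no thin points.

Conversely, assume that $\delta_{k'/k}<1$ for some $k'$. Decompose a Galois closure into a tame step and cyclic steps of degree $p$. We find a finite separable $K_0/k$ and a cyclic extension $L/K_0$ of degree $p$ with different less than one. By Lemma \ref{towerlem}, there is a tower $K_0\subset K_1\subset\cdots$ of finite separable extensions such that $\delta_i=\delta_{LK_i/K_i}$ increases strictly.

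Consider $f\colon\bfP^1_L\to\bfP^1_{K_0}$ as a morphism of $k$-curves. If $a_i$ generates $K_i$ over $K_0$, then a small disc around $a_i$ in $\bfP^1_{K_0}$ is a disc over $K_i$. By Lemma \ref{bclem}(i) applied to Gauss fields, there is $r_i>0$ such that $\delta_f=\delta_i$ over the points with center $a_i$ and radius at most $r_i$. Choose the $a_i$ and $r_i$ inductively so that $|a_{i+1}-a_i|<r_i/2$ and $r_{i+1}<r_i/2$.

Let $a=\lim a_i\in\ov k$. On the part of $[a,\infty]$ with radii in $[r_i/2,r_i]$, the pullback of $\delta_f$ equals $\delta_i$. So it takes infinitely many different constant values on subintervals, and it is not piecewise monomial.
\end{proof}

\subsection{Examples}

\begin{example}\label{dvrex}
Let $k$ be discretely valued, with uniformizer $\varpi$ and algebraically closed residue field. Let $x$ correspond to a component $E$ of multiplicity $N$ in a strict normal crossings model. For $v\in E$, let $N_v$ be the multiplicity of the other component through $v$, or $0$ if there is none. Let $a$ be an equation of $E$ at its generic point, and let $h$ be the restriction of $\varpi/a^N$ to $E$. Then $\ord_vh\equiv N_v\pmod N$.

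Adjoin a Gauss variable $T$ with $|T|^N=|\varpi|$, and let $\theta$ be the reduction of $T^N/\varpi$. Reducing $T/a$, we see that $C_x$ is a base change of the normalized cover $w^N=\theta h$ of $E_{\wt k(\theta)}$. It follows that
$$m_v=\gcd(N,N_v),\qquad-2\chi(x)=N(2g(E)-2)+\sum_v(N-m_v).$$
If $E$ contains $r$ nodes, then adding their multiplicities $m_v$ to $-2\chi(x)$ gives $N(2g(E)-2+r)$. This is the coefficient of $x$ in the canonical divisor of \cite{BN}.
\end{example}

In the next two examples $k_0$ is the completed algebraic closure of $\mathbf F_p((u))$, and $l_0$ is an algebraically closed saturation of $k_0$. For $k\supset k_0$, we take for $l$ a saturation of $l_0k$. The extension $\wt l/\wt{l_0k}$ is regular, so it preserves $p$-independence.

\begin{example}[A break at a point of type 3]\label{ex3}
Let $k=\calH(\eta)$, where $\eta\in\bfA^1_{k_0}$ is of type 4 and has radius $\rho\notin|k_0^\times|$. Let $b\in k$ be the coordinate. Choose $\varpi\in k_0$ with $0<|\varpi|^p<\rho$, and an integer $j>1$ prime to $p$. Consider the cover of the $t$-line given by
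$$w^p-\varpi^{p-1}w=b+t^j.$$

In $l_0k$ we can write $b=\beta+c^pb'$, with $\beta,c\in l_0$, $|c|^p=\rho$, and $b'$ a Gauss variable of radius one. The point $x\in(0,\infty)$ with $|t|^j=\rho$ is of type 3. Translating and rescaling $w$, we see that $x$ has a single preimage $y$, and that $C_y$ is the regular model of $w^p=\wt{b'}+\tau^j$. Hence
$$\chi(y)=1-\tfrac12(p-1)(j-1).$$

Over the interval $(0,x)$ the different is constant and equal to $|\varpi/c|^{p-1}$. At the branch towards infinity we have $m_v=1$ and $n_v=p$. Theorem \ref{mainth} shows that the slope there is $-j(p-1)$, so $\delta_f$ breaks at $y$. Note that $k$ has an algebraically closed residue field and a divisible value group. Only the defect is responsible for this behaviour.
\end{example}

\begin{example}[Genus at a point of type 4]\label{ex4}
Let $K=\wh{k_0(b_2)}$ be the Gauss field of radius one, and let $\rho_n\in|k_0^\times|$ decrease to $\rho>0$. Enumerate the non-zero polynomials $P_n(b_1,T)$ over a countable dense subfield of $K$. Choose $\alpha_n,\gamma_n\in k_0$ inductively so that the bidiscs
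$$|b_1-\alpha_nb_2-\gamma_n|\le\rho_n,\qquad|T-\alpha_n|\le\rho_n$$
are nested and $P_n$ has no zeros on the $(n+1)$-st one. This is possible because the points $(\wt\alpha\,\wt b_2+\wt\gamma,\wt\alpha)$ with $\wt\alpha,\wt\gamma\in\wt k_0$ are Zariski dense in the plane over $\wt K$.

Let $k$ be the completed residue field of the limit of the discs in the variable $b_1$. By construction, the discs in the variable $T$ have no common point in $\ov k$. Putting $T=t^p$, they define a point $x$ of type 4 on the $t$-line over $k$. Consider the cover
$$w^p-\varpi^{p-1}w=b_1-b_2t^p+\varepsilon t^{p+1},$$
where $\varpi,\varepsilon\in k_0^\times$ are very small. The last term only serves to make the projective model smooth.

Over $l_0$ we can write $b_1=\alpha b_2+\gamma+c^pb'_1$, where $\alpha,\gamma,c\in l_0$, $|c|^p=\rho$, and $\wt{b'_1}$, $\wt b_2$ are algebraically independent over $\wt l_0$. At $\sigma(x)$ we have $t=\alpha^{1/p}+c\tau$ for a Gauss variable $\tau$. So $x$ has a single preimage $y$, and $C_y$ is the regular plane curve $w^p=\wt{b'_1}-\wt b_2\tau^p$. Thus $\chi(y)=p(3-p)/2$, while the unique branch at $y$ has multiplicity $p$. No quasi-disc contains $y$, so this point of type 4 lies on every skeleton.
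\end{example}

\end{document}
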